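\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theoA}{Theorem}
\newtheorem{corA}[theoA]{Corollary}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\dz}{\operatorname{dz}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
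\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}

\title{\bf The ordinary weight conjecture for\\ $\ell$-compact groups and spetses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the ordinary weight conjecture for $\ZZ_\ell$-spetses proposed by Kessar, Malle and Semeraro, together with its extension to simply connected $\ell$-compact groups. It follows that Robinson's Ordinary Weight Conjecture holds for the principal $\ell$-block of a simple, simply connected finite reductive group at every very good odd prime $\ell$ in non-defining characteristic, apart possibly from ${}^3D_4$ at $\ell=3$. The main step expresses Robinson's alternating sum in terms of cuspidal pairs and relative Weyl groups, by means of a cancellation of chains compatible with Clifford theory.
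\end{abstract}

\tableofcontents

\section{Introduction}

Alperin's Weight Conjecture predicts the number of simple modules in an $\ell$-block of a finite group from local data. Robinson's Ordinary Weight Conjecture \cite{Rob96}, \cite{Rob04} makes a finer prediction: for each $d$, the number of irreducible characters of defect $d$ in the block should equal a certain alternating sum over local subgroups. For a principal block this sum depends only on the fusion system $\cF$, and is denoted by $\bm(\cF,d)$. It is therefore defined for exotic fusion systems too, although there it has no evident reason even to be non-negative \cite[Conjecture 2.5]{KLLS}.

Kessar, Malle and Semeraro \cite{KMS} proposed an interpretation of $\bm(\cF,d)$ for the fusion systems that Broto and M\o ller \cite{BM07} obtain from $\ell$-compact groups. They attach a principal block $B_0$ to each $\ZZ_\ell$-spets and conjecture that $\bm(\cF,d)$ counts its characters of defect $d$ \cite[Conjecture 1]{KMS}. They also extend this conjecture to non-spetsial Weyl groups. They verify it for Weyl groups of order prime to $\ell$, for the smallest non-trivial infinite family, and for some groups of exceptional type. Semeraro \cite{Sem23} had earlier treated a variant for $G_{24}$ at $\ell=2$, and Rossi and Semeraro \cite{RS24} have since obtained a Dade-like formula for the unipotent characters of a spets. The recently announced proof of Alperin's conjecture \cite{OAI26}, combined with \cite[Corollary 1.3]{KLLS}, determines $\sum_d\bm(\cF,d)$ but not the individual terms, and we make no use of it. In this paper we prove the conjecture of Kessar, Malle and Semeraro in full.

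To state the result, we adopt the standing hypotheses of \cite{KMS}. Let $\ell$ be an odd prime and $X$ a simply connected $\ell$-compact group with Weyl group $(W,L)$, for which $\ell$ is very good \cite[Definition 2.4]{KMS}. Let $q$ be a prime power not divisible by $\ell$, and $\tau$ an automorphism of $X$ whose outer class $\phi$ has finite order prime to $\ell$. The homotopy fixed points of $\tau\psi^q$, where $\psi^q$ is the unstable Adams operation, determine a saturated fusion system $\cF=\cF({}^\tau X(q))$ on a finite $\ell$-group $S$. The centraliser of an element $s\in S$ is described by a reflection coset. We write $W_s$ for the relative Weyl group of its Sylow torus, and $u(s)$ for the $\ell$-adic valuation of its order divided by $|W_s|$ (see Section \ref{sec:cosets}).

\begin{theoA}\label{thm:A}
For every non-negative integer $d$ we have
\[\bm(\cF,d)=\sum_{s\in S/\cF}\left|\Irr^{d-u(s)}(W_s)\right|.\]
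In particular, if $\GG=(W\phi^{-1},L)$ is a $\ZZ_\ell$-spets and $B_0$ is the principal block of $\GG(q)$, then $|\Irr^d(B_0)|=\bm(\cF,d)$.
\end{theoA}

Thus $\bm(\cF,d)\geq0$ for all these fusion systems. When $W$ is rational, the spets comes from a finite group and we obtain a statement about actual blocks.

\begin{corA}\label{cor:B}
Let $\bG$ be a semisimple algebraic group in characteristic different from $\ell$, and $F$ a Frobenius map inducing an automorphism of order prime to $\ell$ of its Weyl group. If $\ell>2$ is very good for $\bG$, then Robinson's Ordinary Weight Conjecture holds for the principal $\ell$-block of $\bG^F$.
\end{corA}

Theorem \ref{thm:A} reduces to the case where $\tau=1$ and $a:=\nu_\ell(q-1)>0$. There we compute both sides by a form of Harish-Chandra theory. Call a subgroup $P\leq W$ \emph{$\ell$-parabolic} if it is the pointwise stabiliser of the fixed space of an $\ell$-element. It is then a product of symmetric groups of degrees $\ell^{\gamma_i}$, and each non-trivial factor singles out a subgroup of order $\ell$ in $Z_P:=L^P/\ell^aL^P$. If $\mu\in\Irr(Z_P)$ is non-trivial on all these subgroups, we call $(P,\mu)$ a \emph{cuspidal pair} (see Definition \ref{def:cusp}). Put $W(P,\mu):=N_W(P)_\mu/P$ and $u(P):=a\cdot{\rm rk}(L^P)+\sum_i\gamma_i$.

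\begin{theoA}\label{thm:C}
Suppose that $\tau=1$ and $q\equiv1\pmod\ell$. For every non-negative integer $d$ we have
\[\bm(\cF,d)=\sum_{(P,\mu)}\left|\Irr^{d-u(P)}(W(P,\mu))\right|,\]
where $(P,\mu)$ runs over the cuspidal pairs up to $W$-conjugacy.
\end{theoA}

Our strategy is borrowed from Rossi's work on unipotent characters \cite{Ros23}. He sorts the terms of an alternating sum by cuspidal support, cancels them by appending or deleting a canonical final member of a chain, and uses isomorphisms of character triples to control chain stabilisers. The chains in Robinson's sum consist of $\ell$-subgroups rather than Levi subgroups, and an exotic fusion system has no Deligne--Lusztig theory. We therefore cancel two chains at once (Proposition \ref{prop:cancel}), and take the required Clifford theory from the Dade--Glauberman--Nagao correspondence. The cuspidal objects which survive are non-linear characters of groups of symplectic type.

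Several other ideas have earlier sources. Cancellation of chains goes back to Kn\"orr and Robinson \cite{KR89}, and was combined with the Glauberman correspondence in \cite{Rob00}. Radical subgroups are described by Alperin and Fong \cite{AF90}, and the passage from general linear groups to exotic systems through \cite{Rui07} is already used in \cite{KMS} to count weights. For Dade's form of the conjecture, related computations were made by Olsson and Uno \cite{OU95} for symmetric groups, by Eaton and H\"ofling \cite{EH02} for wreath products, and by An \cite{An05} for general linear groups.

\subsection{Structure of the paper}

Section \ref{sec:not} fixes notation and states the results we quote. Section \ref{sec:cliff} develops Clifford theory for Robinson's sum, and Section \ref{sec:rel} applies it to the groups that occur as relative Weyl groups. In Section \ref{sec:global} we parametrise the principal block by cuspidal pairs. The fusion systems are analysed in Section \ref{sec:local}, where the main results are proved.

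\section{Notation and background material}\label{sec:not}

\subsection{Graded sets and alternating sums}\label{sec:sums}

Throughout, $\ell$ is odd and $\nu$ is the $\ell$-adic valuation. The defect of $\chi\in\Irr(G)$ is $d(\chi):=\nu(|G|/\chi(1))$, and $\Irr^d(G)$ is the set of characters of defect $d$. Put $\dz(G):=\Irr^0(G)$, $z(G):=|\dz(G)|$ and $\bk(G):=\sum_\chi x^{d(\chi)}\in\ZZ[x]$. Stabilisers are indicated by subscripts.

A \emph{graded $G$-set} is a finite $G$-set $\Omega$ with an invariant degree function $d:\Omega\to\mathbb{N}$. Degrees add in products, and sets of characters are graded by defect unless we say otherwise. A graded $G$-set has a class in $b(G)[x]$, where $b(G)$ is the Burnside ring. Elements of $b(G)[x]$ are determined by the numbers of fixed points of all subgroups in all degrees. If $f$ is one of the functions $z$, $\bk$, or the function $\bm$ defined below, we set
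\[f(G,\Omega):=\sum_{\omega\in\Omega/G}x^{d(\omega)}f(G_\omega)\]
and extend this linearly to $b(G)[x]$.

A \emph{chain} is a non-empty sequence $\sigma=\{Q_0<\dots<Q_n\}$ of $\ell$-subgroups. Its length is $|\sigma|=n$, and it is \emph{normal} if every $Q_i$ is normal in $Q_n$. For $K\unlhd G$, let $\St_K\in b(G)$ be the set of chains of $K$ starting at $1$, each counted with the sign $(-1)^{|\sigma|}$. This element depends only on the equivariant homotopy type of the poset of non-trivial $\ell$-subgroups of $K$, which gives the following standard facts \cite{Qui78}, \cite{KR89}, \cite{TW91}.

\begin{lem}\label{lem:St}
Let $K\unlhd G$.
\begin{enumerate}
\item For an $\ell$-subgroup $Q$, the element $\St_{N_G(Q)/Q}$ is the signed set of all chains of $G$ starting at $Q$. It is also the signed set of the normal chains starting at $Q$.
\item If $O_\ell(K)\neq1$, then $\St_K=0$.
\item If $K=\prod_iK_i$ and $G$ permutes the factors, then $\St_K$ may be computed from the chains whose terms have the form $\prod_iQ_i$ with $Q_i\leq K_i$.
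\item Let $K$ be $\GL(M)$ or $\Sp(M)$ for an $\FF_\ell$-space $M$, and suppose that the action on $M$ extends linearly to $G$. Then $\St_K$ is the set of flags of proper non-zero subspaces, totally isotropic in the second case, signed by their number of members.
\end{enumerate}
\end{lem}

Define $\bw(G,\Omega):=z(G,\St_G\cdot\Omega)$. For a saturated fusion system $\cF$ and a finite group $G$, put
\[\bm(\cF):=\sum_Q\bw\big(\Out_\cF(Q),\Irr(Q)\big),\qquad \bm(G):=\sum_Q\bw\big(N_G(Q)/Q,\Irr(Q)\big).\]
The first sum runs over the classes of $\cF$-centric subgroups and the second over the classes of all $\ell$-subgroups. By Lemma \ref{lem:St}(ii) only radical subgroups contribute. The coefficient of $x^d$ in $\bm(\cF)$ is Robinson's number $\bm(\cF,d)$ \cite[Section 2]{KLLS}.

The following device handles signs. A \emph{$k$-chain} is a sequence $Q_0\leq\dots\leq Q_k$ of $\ell$-subgroups. A chain of length $j$ underlies $\binom kj$ of these, all with the same stabiliser, and $\binom{-1}{j}=(-1)^j$. So an alternating sum over chains is the value at $k=-1$ of the corresponding sum over $k$-chains, which is a polynomial in $k$. A $k$-chain of product subgroups is just a tuple of $k$-chains. Hence Lemma \ref{lem:St}(iii) gives
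\begin{equation}\label{eq:mult}
\bw(G_1\times G_2,\Omega_1\times\Omega_2)=\bw(G_1,\Omega_1)\,\bw(G_2,\Omega_2).
\end{equation}
Centric radical subgroups of a product of fusion systems are products \cite[Lemma 3.1]{AOV12}, so $\bm(\cF_1\times\cF_2)=\bm(\cF_1)\bm(\cF_2)$.

\subsection{Extension of characters}

\begin{lem}[{\cite[Section 4.3]{JK81}}]\label{lem:ext}
Let $K\unlhd\wt K$. If $\theta_1,\dots,\theta_n\in\Irr(K)$ extend to their stabilisers in $\wt K$, then $\theta_1\times\dots\times\theta_n$ extends to its stabiliser in $\wt K\wr\fS_n$.
\end{lem}

Let $K\unlhd G$ and $\theta\in\dz(K)$. An $\ell$-subgroup $U\leq G_\theta$ is a \emph{$\theta$-complement} if it is a defect group of the unique block of $KU$ covering the block of $\theta$. We need the Dade--Glauberman--Nagao correspondence in the following form. Part (iii) is Dade's theorem \cite{Dad80}; see also \cite[Section 4]{NT11} and \cite[Theorem 5.13]{NS14}.

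\begin{theo}\label{thm:DGN}
\begin{enumerate}
\item Every $\theta$-complement meets $K$ trivially. Those mapping onto a given $\ell$-subgroup of $G_\theta/K$ form a single $K$-conjugacy class.
\item Let $U$ be an $\ell$-subgroup with $U\cap K=1$. Brauer correspondence gives a bijection $\theta\mapsto\theta^*$ from the set of $\theta\in\dz(K)$ for which $U$ is a $\theta$-complement onto $\dz(C_K(U))$. These bijections commute with $G$-conjugation.
\item If $\theta$ extends to $G_\theta$, then the Brauer character of $\theta^*$ extends to $N_G(U)_\theta$.
\end{enumerate}
\end{theo}

\subsection{Reflection cosets and the principal block}\label{sec:cosets}

Write $q=\zeta q_0$ with $\zeta\in\ZZ_\ell^\times$ a root of unity and $q_0\equiv1\pmod\ell$, and let $a:=\nu(q_0-1)$. The map $\tau\psi^q$ acts on $L$, up to $W$, as $q_0\varphi$ with $\varphi:=\zeta\phi$. Put $V:=L\otimes\ol\QQ_\ell$ and $\breve T:=L\otimes\QQ_\ell/\ZZ_\ell$.

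For any reflection coset $W\varphi$ of finite order, choose basic invariants $f_i$ of $W$, of degrees $d_i$, that are eigenvectors of $\varphi$ with eigenvalues $\epsilon_i$. The following holds by \cite[Section 6]{Spr74} and \cite{LS99}.
\begin{enumerate}[label=(R\arabic*)]
\item Each fixed space $V^g$, for $g\in W\varphi$, lies in one of the largest dimension. These \emph{maximal fixed spaces} are $W$-conjugate, and their dimension is the number of $i$ with $\epsilon_i=1$.
\item If $V^g$ is maximal, then $W_\varphi:=N_W(V^g)/C_W(V^g)$ is a reflection group on $V^g$. The $f_i$ with $\epsilon_i=1$ restrict to basic invariants for it.
\item If $C_W(V^g)=1$, then the $\epsilon_i$ are the eigenvalues of $g$, up to inversion.
\end{enumerate}
We set
\[u(W\varphi):=a\cdot|\{i\mid\epsilon_i=1\}|+\sum_{\epsilon_i\neq1}\nu(1-\epsilon_i).\]
Now $\nu(q_0^{d}-1)=a+\nu(d)$, while $\nu(1-\epsilon)<1$ for roots of unity $\epsilon\neq1$. So the order $\prod_i(q_0^{d_i}-\epsilon_i)$ of the coset has valuation $u(W\varphi)+\nu(|W_\varphi|)$.

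For $s\in\breve T$, let $W(s)$ be the stabiliser of $s$ in $W$. If the orbit $Ws$ is stable under $q_0\varphi$, then $\{g\in W\varphi\mid q_0gs=s\}$ is a coset $W(s)\varphi_s$. These stable orbits correspond bijectively to the $\cF$-classes of elements of $S$, and $W(s)\varphi_s$ is the reflection coset of the centraliser \cite[Sections 5 and 6]{KMS}.

We recall why. Let $C$ be a large cyclic $\ell$-group. The components of ${\rm Map}(BC,BX)$ are indexed by the $W$-orbits of homomorphisms $C\to\breve T$. Each is the classifying space of a centraliser, which is connected and has Weyl group $W(s)$ \cite[Theorem 2]{KMS}. The components are thus simply connected, so the homotopy fixed points of $\tau\psi^q$ on the mapping space have exactly one component for each stable orbit. By \cite[Corollary 4.5]{BLO03} these components are the $\cF$-classes.

Put $W_s:=W(s)_{\varphi_s}$ and $u(s):=u(W(s)\varphi_s)$, and define
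\[\bk(W\varphi,L):=\sum_sx^{u(s)}\,\bk(W_s),\]
where $s$ runs over representatives of the stable orbits. The first assertion of Theorem \ref{thm:A} reads $\bm(\cF)=\bk(W\varphi,L)$.

Suppose that $\GG$ is a spets. By definition, $\Irr(B_0)$ is the disjoint union over $s\in S/\cF$ of sets indexed by the principal series of unipotent characters of $C_\GG(s)$, with degrees given by the Jordan decomposition formula. It is shown in \cite[Section 6]{KMS} that this series is parametrised by $\Irr(W_s)$, and that the character labelled by $(s,\chi)$ has defect $\nu(|C_\GG(s)|(q))-\nu(\chi(1))=u(s)+d(\chi)$. Therefore
\begin{equation}\label{eq:block}
\sum_d|\Irr^d(B_0)|\,x^d=\bk(W\varphi,L).
\end{equation}

\subsection{The fusion systems}

\begin{lem}\label{lem:list}
Every irreducible factor of $W_\varphi$ is of one of the following kinds:
\begin{enumerate}[label={\rm(\alph*)}]
\item a group of order prime to $\ell$;
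\item $\fS_n$ with $n>\ell$ and $\ell\nmid n$;
\item $G(e,r,n)$ with $e\geq2$, $r\mid e\mid\ell-1$ and $n\geq\ell$;
\item the Weyl group of $E_6$ with $\ell=5$, of $E_7$ with $\ell\in\{5,7\}$, or of $E_8$ with $\ell=7$.
\end{enumerate}
\end{lem}

\begin{proof}
For $W$ itself this is \cite[Section 2.1 and Proposition 2.6]{KMS}. The group $W_\varphi$ is a product over the $\varphi$-orbits on the factors of $W$, so we may take $W$ irreducible. Case (a) is clear. In cases (b) and (d), $\varphi$ is a scalar modulo $W$. In case (c) it is, up to conjugacy, a scalar times an element of $G(e,1,n)$; triality does not occur, since it would require $\ell=3$. In cases (b) and (c), $W_\varphi$ is then $W$ or some $G(e',r',n')$ with $e'\geq2$ dividing $\ell-1$ \cite{LS99}, \cite{Mal95}. In case (d), exactly one degree is divisible by $\ell$, namely $5$, $10$ or $14$. It survives in (R2) only if the scalar lies in $W$.
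\end{proof}

We quote the following from \cite{BM07} and \cite{Rui07}; see also \cite[Sections 3 and 7]{KMS} and \cite{OR21}. Part (iv) includes the description of subsystems of index prime to $\ell$ in \cite[Theorem I.7.7]{AKO11}.

\begin{theo}\label{thm:BM}
\begin{enumerate}
\item We have $\cF({}^\tau X(q))\simeq\cF(X'(q_0))$, where $X'$ is the simply connected $\ell$-compact group whose Weyl group is $W_\varphi$, acting on the intersection of $L$ with a maximal fixed space. This system depends only on $X'$ and $a$, and is the product of the systems of the simple factors of $X'$.
\end{enumerate}
Suppose now that $\tau=1$ and $q\equiv1\pmod\ell$, and put $T:=L/\ell^aL$.
\begin{enumerate}[resume]
\item In case {\rm(a)}, $\cF$ is the fusion system of $T\rtimes W$.
\item In cases {\rm(b)} and {\rm(d)}, $\cF$ is the fusion system of the split simply connected group of the same type over $\FF_p$, for any prime $p$ with $\nu(p-1)=a$.
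\item In case {\rm(c)}, let $p$ be a prime of order $e$ modulo $\ell$ with $\nu(p^e-1)=a$, and let $\wt\cF$ be the fusion system of $\GL_{en}(p)$. Let $\Gamma\leq\ZZ_\ell^\times$ have order $e$. There is a multiplicative map $\delta$ from the morphisms between $\wt\cF$-centric subgroups to $\Gamma$, trivial on inclusions, which on $\Aut_{\wt\cF}(T)=G(e,1,n)$ is the product of the non-zero matrix entries. The system $\cF$ has the same Sylow group and the same centric subgroups as $\wt\cF$. Its morphisms between them are those that $\delta$ sends into the subgroup $\Gamma^r$ of index $r$.
\end{enumerate}
\end{theo}

\section{Clifford theory for alternating sums}\label{sec:cliff}

In this section we isolate the part of $\bm(G)$ coming from subgroups that have a prescribed intersection with a normal subgroup. Let $R\leq K$ be normal subgroups of $G$, with $R$ an $\ell$-group. We denote by $\bm_K^R(G)$ the part of the sum $\bm(G)$ in which $Q\cap K=R$. For a graded $G$-set $\Theta$ we put
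\[\bm_K(G,\Theta):=\sum_{y\in\Theta/G}x^{d(y)}\,\bm^1_{K_y}(G_y).\]
We let $\dz(K,\Theta)$ be the graded $G/K$-set of $K$-orbits of pairs $(y,\theta)$ with $y\in\Theta$ and $\theta\in\dz(K_y)$. Both constructions extend linearly to $b(G)[x]$.

\subsection{Cancellation of chains}

The proof of the first proposition adapts the involution of \cite[Section 5.2]{Ros23}.

\begin{prop}\label{prop:cancel}
Suppose that every $\mu\in\Irr(R)$ extends to $G_\mu$, and let bars denote images modulo $R$. Then
\[\bm_K^R(G)=\bm_{\ol K}\big(\ol G,\St_{\ol K}\cdot\Irr(R)\big).\]
\end{prop}

\begin{proof}
Choose extensions $\wt\mu$ equivariantly. Let $Q\geq R$ be an $\ell$-subgroup. The map $(\mu,\xi)\mapsto{\rm Ind}_{Q_\mu}^Q(\wt\mu\xi)$ identifies $\Irr(Q)$, equivariantly, with the set of $\ol Q$-orbits of pairs with $\mu\in\Irr(R)$ and $\xi\in\Irr(\ol Q_\mu)$. The defect of this character is $d(\mu)+d(\xi)$.

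We now work in $\ol G$, using Lemma \ref{lem:St}(i). Consider the tuples $t=(\mu,\xi,\rho,\pi,\sigma)$ where
\begin{itemize}
\item $\mu\in\Irr(R)$, and $\rho$ is a chain of $\ol K$ starting at $1$, with last term $C$;
\item $\pi$ is a chain of $\ol G_{\mu,\rho}$ with last term $D$, whose first term $U$ satisfies $U\cap\ol K=1$;
\item $\xi\in\Irr(U)$, and $\sigma$ is a chain of $\ol G$ whose first term $Q$ contains the $\ell$-group $CD$.
\end{itemize}
The group $U$ is a normal subgroup of $\ol G_t$. We evaluate in two ways the sum over $\ol G$-orbits
\[\sum_t(-1)^{|\rho|+|\pi|+|\sigma|}\,x^{d(\mu)+d(\xi)}\,z(\ol G_t/U).\]
Each evaluation uses an equivariant sign-reversing involution that preserves $\mu$, $U$ and $\xi$, and hence also $\ol G_t$.

First, if $\sigma\neq\{CD\}$, delete $CD$ from $\sigma$ when it is the first term, and insert it otherwise. Only the tuples with $\sigma=\{CD\}$ remain. Their sum is the right-hand side of the statement, by definition.

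Second, if $Q\cap\ol K\neq1$, delete $Q\cap\ol K$ from $\rho$ when it is the last term, and append it otherwise. This is allowed because $C\leq Q\cap\ol K$ and $D$ normalises $Q\cap\ol K$. If $Q\cap\ol K=1$, then $\rho=\{1\}$. In this case, when $Q_\mu>U$, we delete or append $Q_\mu$ at the end of $\pi$ in the same way. What remains are the triples $(\mu,\xi,\sigma)$ with $Q\cap\ol K=1$ and $\xi\in\Irr(Q_\mu)$, each contributing
\[(-1)^{|\sigma|}x^{d(\mu)+d(\xi)}z(\ol G_{\mu,\xi,\sigma}/Q_\mu).\]
The stabiliser in $\ol G_\sigma/Q$ of the $Q$-orbit of $(\mu,\xi)$ is isomorphic to $\ol G_{\mu,\xi,\sigma}/Q_\mu$. So, by the first paragraph, these terms add up to $\bm_K^R(G)$.
\end{proof}

\begin{prop}\label{prop:DGN}
If every $\theta\in\dz(K)$ extends to $G_\theta$, then $\bm^1_K(G)=\sum_{\theta\in\dz(K)/G}\bm(G_\theta/K)$. Consequently
\[\bm_K(G,\Theta)=\bm\big(G/K,\dz(K,\Theta)\big)\]
for every graded $G$-set $\Theta$ such that, for all $y\in\Theta$, each $\theta\in\dz(K_y)$ extends to $G_{y,\theta}$.
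\end{prop}

\begin{proof}
The polynomial $\bm_K^1(G)$ is the sum of $(-1)^{|\sigma|}x^{d(\xi)}z(G_{\sigma,\xi}/Q)$ over the orbits of pairs $(\sigma,\xi)$. Here $\sigma$ is a normal chain with first term $Q$ and last term $U$, with $Q\cap K=1$ and $\xi\in\Irr(Q)$. The group $U\cap K$ centralises $Q$, so it embeds as a normal $\ell$-subgroup of $G_{\sigma,\xi}/Q$. We may therefore assume that $U\cap K=1$. Then $K\cap G_{\sigma,\xi}=C_K(U)$.

A character of defect zero of $G_{\sigma,\xi}/Q$ lies over some $\theta^*\in\dz(C_K(U))$. Let $\theta$ correspond to $\theta^*$ as in Theorem \ref{thm:DGN}, and put $I:=G_{\sigma,\xi,\theta}$. The Brauer character of $\theta^*$ extends to $N_G(U)_\theta$, and the extension has the normal $\ell$-subgroup $U$ in its kernel. So, in characteristic $\ell$, the summand of the group algebra of $I/Q$ cut out by the block of $\theta^*$ is a matrix algebra over the group algebra of $I/QC_K(U)$. By the Clifford correspondence, exactly $z(I/QC_K(U))$ characters of defect zero of $G_{\sigma,\xi}/Q$ lie over $\theta^*$.

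By Theorem \ref{thm:DGN}(i) and (ii), reduction modulo $K$ gives a bijection from the $G$-orbits of triples $(\sigma,\xi,\theta^*)$ to the $G$-orbits of triples $(\theta,\ol\sigma,\ol\xi)$. Here $\ol\sigma$ is a normal chain of $G_\theta/K$ and $\ol\xi$ is an irreducible character of its first term. The Frattini argument gives $I/C_K(U)\simeq(G_\theta/K)_{\ol\sigma,\ol\xi}$. This proves the first formula, and the second follows by applying it to each $K_y\unlhd G_y$.
\end{proof}

\subsection{Wreath products}

\begin{lem}\label{lem:power}
For $j$ in a finite set and $k\geq0$, let $\cZ_j(k)$ be a graded $\Gamma_j$-set. Suppose that its class is a polynomial in $k$, whose value at $-1$ is the class of a graded $\Gamma_j$-set $\cZ_j$. Then the class of the $\prod_j(\Gamma_j\wr\fS_{n_j})$-set $\prod_j\cZ_j(k)^{n_j}$ is a polynomial in $k$, whose value at $-1$ is the class of $\prod_j\cZ_j^{n_j}$.
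\end{lem}

\begin{proof}
We count the fixed points of a subgroup $Y$. Their generating polynomial is $\prod_Of_O(x^{|O|})$, where $O$ runs over the orbits of $Y$ on the factors. Here $f_O$ is the generating polynomial for the fixed points, on one factor in $O$, of the stabiliser of that factor in $Y$. This product is polynomial in $k$ and has the required value at $-1$.
\end{proof}

For $H\unlhd\wt H$ and a graded $\wt H$-set $\Omega$, define
\[\cW(H,\Omega):=\dz(H,\St_H\cdot\Omega)\in b(\wt H/H)[x].\]
For $j$ in a finite set, let $R_j\leq K_j$ be normal subgroups of $\wt K_j$, where $R_j$ is an $\ell$-group and $\Gamma_j:=\wt K_j/K_j$ is a cyclic $\ell'$-group. Given integers $n_j\geq0$, put
\[R:=\prod_jR_j^{n_j},\qquad K:=\prod_jK_j^{n_j},\qquad\Sigma:=\prod_j\fS_{n_j},\qquad\wt G:=\prod_j\wt K_j\wr\fS_{n_j}.\]

\begin{prop}\label{prop:wreath}
Let $K\leq G\leq\wt G$.
\begin{enumerate}
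\item Every subgroup contributing to $\bm_K^R(G)$ is $\wt G$-conjugate to $R\rtimes A$ for some $A\leq\Sigma$.
\item Suppose that each character in $\Irr(R_j)$ extends to its stabiliser in $\wt K_j$, and that $\cW(K_j/R_j,\Irr(R_j))$ is the class of a graded $\Gamma_j$-set $\cW_j$. Then
\[\bm_K^R(G)=\bm\Big(G/K,\prod_j\cW_j^{n_j}\Big).\]
\end{enumerate}
\end{prop}

\begin{proof}
Bars denote images modulo $R$.

(i) Suppose that $Q$ contributes. The group $O_\ell(C_{\ol K}(\ol Q))$ meets $\ol Q$ trivially and is normal in $N_{\ol G}(\ol Q)$, so it is trivial by Lemma \ref{lem:St}(ii). After conjugating in $\wt G$ we have $\ol Q\leq\ol K\rtimes\Sigma$. Choose one factor $H_i$ of $\ol K$ in each $\ol Q$-orbit, and let $Y_i\leq H_i$ be the projection of its stabiliser in $\ol Q$. Then $C_{\ol K}(\ol Q)\simeq\prod_iC_{H_i}(Y_i)$, which has $\prod_iZ(Y_i)$ as a central $\ell$-subgroup. Hence all $Y_i$ are trivial, and so $\ol Q$ is $\ol K$-conjugate to a subgroup of $\Sigma$.

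(ii) Proposition \ref{prop:cancel} applies by Lemma \ref{lem:ext}. Let $\Theta_j(k)$ be the set of pairs consisting of a $k$-chain of $K_j/R_j$ starting at $1$ and a character in $\Irr(R_j)$. By Lemma \ref{lem:St}(iii), $\St_{\ol K}\cdot\Irr(R)$ is the value at $k=-1$ of $\Theta(k):=\prod_j\Theta_j(k)^{n_j}$.

Let $y\in\Theta(k)$ and $\theta\in\dz(\ol K_y)$. Up to conjugacy, the stabiliser of $(y,\theta)$ in $\wt G/R$ is a product of wreath products. Each factor of $\theta$ extends to its own stabiliser because $\Gamma_j$ is cyclic, so $\theta$ extends by Lemma \ref{lem:ext}. Proposition \ref{prop:DGN} now gives
\[\bm_{\ol K}(\ol G,\Theta(k))=\bm\Big(G/K,\prod_j\dz\big(K_j/R_j,\Theta_j(k)\big)^{n_j}\Big).\]
We evaluate at $k=-1$ using Lemma \ref{lem:power}.
\end{proof}

\subsection{The surviving terms}

Recall that $z(\GL_c(\ell))=\ell-1$ for $c\geq1$, and that the Steinberg character is the only character of defect zero of $\Sp_{2\gamma}(\ell)$.

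\begin{lem}\label{lem:W}
\begin{enumerate}
\item The polynomial $\cW(\GL_c(\ell),\Irr(\FF_\ell^c))$ equals $\ell x$ if $c=1$, and $0$ if $c\geq2$.
\item Let $R$ be a central product of an abelian $\ell$-group $Z=Z(R)$ with an extraspecial group of order $\ell^{1+2\gamma}$ and exponent $\ell$, where $\gamma\geq1$. Let $H\unlhd\wt H\leq\Out(R)$, where $H$ centralises $Z$ and maps isomorphically onto $\Sp(R/Z)$. Then $\cW(H,\Irr(R))$ is the set of characters of $Z$ that are non-trivial on $[R,R]$, placed in degree $\nu(|Z|)+\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
We compute with flags, by Lemma \ref{lem:St}(iv), and discard the stabilisers that have a non-trivial normal $\ell$-subgroup.

(i) Put $M:=\Irr(\FF_\ell^c)$. For $c=1$, the zero vector contributes $\ell-1$ and the orbit of non-zero vectors contributes $1$. Let $c\geq2$ and $v\in M$. With the empty flag only $v=0$ contributes, and it gives $\ell-1$.

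Let $M_1$ be a member of a non-empty flag. The maps $1+f$, with $f\in{\rm Hom}(M/M_1,M_1)$ and $f(v)=0$, form a normal $\ell$-subgroup of the stabiliser of $v$ and the flag. So the flag must be a single hyperplane not containing $v$. Such pairs form one orbit, with stabiliser $\GL_{c-1}(\ell)$, and contribute $-(\ell-1)$.

(ii) The non-linear characters of $R$ have degree $\ell^\gamma$, and correspond to the characters of $Z$ that are non-trivial on $[R,R]$. They are fixed by $H$. Each contributes one point, given by the empty flag and the Steinberg character.

It remains to show that the linear characters contribute nothing. The eigenspaces of the central involution of $H$ give an $\wt H$-invariant decomposition $R/[R,R]=Z/[R,R]\times R/Z$. Since $H$ acts trivially on the first factor, it suffices to show that $\cW(H,M)=0$ for the symplectic space $M:=\Irr(R/Z)$. With the empty flag, only $v=0$ contributes, and it gives one point.

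If $M_1$ is a member of a non-empty flag, the transvections along vectors of $M_1\cap v^\perp$ generate a normal $\ell$-subgroup of the stabiliser of $v$ and the flag. So the flag must be a single line not perpendicular to $v$. By Witt's theorem these pairs form one $H$-orbit, with stabiliser $\Sp_{2\gamma-2}(\ell)$. They give one point with negative sign, and the two points cancel.
\end{proof}

\section{Robinson's formula for relative Weyl groups}\label{sec:rel}

The equality $\bm(G)=\bk(G)$ is the block-free Ordinary Weight Conjecture for $G$. We now establish it for the groups needed in Section \ref{sec:local}.

\begin{lem}\label{lem:coprime}
Let $K=\prod_jK_j^{n_j}\leq G\leq\prod_jK_j\wr\fS_{n_j}$, with $G/K$ an $\ell'$-group. If $\bm(K_j)=\bk(K_j)$ for all $j$, then $\bm(G)=\bk(G)$.
\end{lem}

\begin{proof}
Every $\ell$-subgroup of $G$ lies in $K$, and a radical one is the product of its projections. By Lemma \ref{lem:St}(iii) we may therefore compute $\bm(G)$ from chains of product subgroups.

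Let $\cZ_j(k)$ be the set of $K_j$-orbits of triples $(\sigma,\xi,\theta)$, graded by $d(\xi)$. Here $\sigma$ is a $k$-chain whose terms normalise the first term $Q$, with $\xi\in\Irr(Q)$ and $\theta\in\dz((K_j)_{\sigma,\xi}/Q)$. The value of $\cZ_j(k)$ at $-1$ is $\bm(K_j)=\bk(K_j)$, which is the class of $\Irr(K_j)$.

Products of the characters $\theta$ extend to their stabilisers by Lemma \ref{lem:ext}. As $G/K$ is an $\ell'$-group, Gallagher's theorem shows that $\bm(G)$ is the value at $-1$ of $\bk(G/K,\prod_j\cZ_j(k)^{n_j})$. By Lemma \ref{lem:power} this value is $\bk(G/K,\Irr(K))$. It equals $\bk(G)$ by Lemma \ref{lem:ext} and Gallagher's theorem again.
\end{proof}

The next result is the counterpart for Robinson's sum of the theorem of Olsson and Uno \cite{OU95}.

\begin{prop}\label{prop:sym}
We have $\bm(\fS_n)=\bk(\fS_n)$ for all $n$.
\end{prop}

\begin{proof}
Let $E_c\leq\fS_{\ell^c}$ be elementary abelian and regular, with normaliser $K_c=E_c\rtimes\GL_c(\ell)$. For a decomposition $n=n_0+\sum_{c\geq1}n_c\ell^c$, form the groups $R=\prod E_c^{n_c}$, $K=\prod K_c^{n_c}$, $\Sigma$ and $G=K\rtimes\Sigma$. By \cite[(2A)]{AF90}, every radical subgroup of $\fS_n$ is conjugate to some $Q=R\rtimes A$ with $A\leq\Sigma$.

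On a non-trivial orbit of $Q$, the non-identity elements of smallest support in the induced permutation group are those lying in a single factor $E_c$. Thus $Q$ determines the factors of $R$. It follows that $N_{\fS_n}(Q)=\fS_{n_0}\times N_G(Q)$. Moreover, two such groups are conjugate only if they come from the same decomposition and are conjugate in $G$.

For a one-point set we have $\bw(\fS_{n_0},{\rm pt})=z(\fS_{n_0})$. The characters of $E_c$ extend to their stabilisers, as they are linear and $K_c$ splits. By Proposition \ref{prop:wreath} and Lemma \ref{lem:W}(i), only decompositions with $n_c=0$ for $c\geq2$ contribute. Using \eqref{eq:mult}, we get
\[\bm(\fS_n)=\sum_{w}z(\fS_{n-\ell w})\,x^w\sum_{w_1+\dots+w_\ell=w}\bm(\fS_{w_1}\times\dots\times\fS_{w_\ell}).\]
The same formula holds with $\bk$ in place of $\bm$. Indeed, a partition is determined by its $\ell$-core and $\ell$-quotient, and its hook lengths divisible by $\ell$ are $\ell$ times the hook lengths of the quotient \cite[Section 2.7]{JK81}. The result follows by induction and Lemma \ref{lem:coprime}.
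\end{proof}

\begin{theo}\label{thm:imprim}
If $\ell\nmid e$ and $G=G(e,r,n)$, then $\bm(G)=\bk(G)$.
\end{theo}

\begin{proof}
Write $G=D\rtimes\fS_n$, where $D$ is the abelian $\ell'$-group of diagonal matrices. Each $\theta\in\Irr(D)$ extends to its stabiliser. Proposition \ref{prop:DGN} gives $\bm(G)=\sum_\theta\bm((\fS_n)_\theta)$, where $\theta$ runs over the orbits, and Clifford theory gives the same formula for $\bk$.

The character $\theta$ is the restriction of some $(\lambda_1,\dots,\lambda_n)\in\Irr(C_e)^n$. This tuple is unique up to multiplying all entries by one character of order dividing $r$. So $(\fS_n)_\theta$ permutes the fibres of $i\mapsto\lambda_i$, and contains the corresponding Young subgroup with index dividing $r$. We conclude by Proposition \ref{prop:sym} and Lemma \ref{lem:coprime}.
\end{proof}

\begin{lem}\label{lem:cyclic}
If $\ell^2\nmid|G|$, then $\bm(G)=\bk(G)$.
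\end{lem}

\begin{proof}
The trivial subgroup contributes $z(G)$. A subgroup $U$ of order $\ell$ contributes $x\,|\Irr(N_G(U))|$, by Clifford theory. By Brauer's theory of blocks of defect one, $|\Irr(N_G(U))|=|\Irr^1(G)|$.
\end{proof}

\section{Parametrisation of the principal block}\label{sec:global}

This section concerns only reflection groups. We rewrite $\bk(W\varphi,L)$ as a sum over cuspidal pairs.

\subsection{Removing the twist}

Choose $\varphi$ in its coset so that $V':=V^\varphi$ is maximal. The coset has order prime to $\ell$, so we may replace $\varphi$ by its $\ell'$-part. Put $W':=W_\varphi$, $L':=L^\varphi$ and $\breve T':=L'\otimes\QQ_\ell/\ZZ_\ell=\breve T^\varphi$.

\begin{prop}\label{prop:twist}
We have $\bk(W\varphi,L)=\bk(W',L')$.
\end{prop}

\begin{proof}
Suppose that $q_0gs=s$ with $g\in W\varphi$. On any finite subgroup of $\breve T$, the scalar $q_0$ acts with $\ell$-power order. So the $\ell'$-part of $g$, which lies in $W\varphi$, fixes $s$. By (R1) the orbit $Ws$ meets $\breve T'$.

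Let $s\in\breve T'$. Then $V'$ is a maximal fixed space for the coset $W(s)\varphi$, and $C_W(V')\leq W(s)$. Hence $W(s)_\varphi$ is the stabiliser $W'(s)$. If also $ws\in\breve T'$ for some $w\in W$, then $w^{-1}\varphi w\in W(s)\varphi$. By (R1) we get $w^{-1}V'=cV'$ for some $c\in W(s)$. Now $wc$ normalises $V'$ and sends $s$ to $ws$. So the $q_0\varphi$-stable $W$-orbits on $\breve T$ correspond bijectively to the $q_0$-stable $W'$-orbits on $\breve T'$.

Let $s\in\breve T'$ lie in a stable orbit, and choose $n\in N_W(V')$ with $q_0ns=s$. Passing to the $\ell$-part, we may take $n$ to be an $\ell$-element. We must compare the cosets $W(s)n\varphi$ on $V$ and $W'(s)n$ on $V'$.

Since $[n,\varphi]\in C_W(V')\leq W(s)$, the elements $n$ and $\varphi$ commute on the invariants of $W(s)$. Choose basic invariants that are eigenvectors for both, with respective eigenvalues $\alpha_i$ of $\ell$-power order and $\beta_i$ of $\ell'$-order. The eigenvalues for the first coset are the $\alpha_i\beta_i$. By (R2), those for the second are the $\alpha_i$ with $\beta_i=1$, and they occur in the same degrees. If $\beta_i\neq1$, then $1-\alpha_i\beta_i$ is a unit.

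It follows that the two cosets have the same value of $u$. Their maximal fixed spaces have equal dimension, and their relative Weyl groups have equal order. A maximal fixed space for $W'(s)n$ is therefore also one for $W(s)n\varphi$. On that space the second relative Weyl group is a subgroup of the first, so the two coincide.
\end{proof}

\subsection{Cuspidal pairs}

From now on $\varphi=1$. We let $(W,L)$ be a product of groups from Lemma \ref{lem:list} on their simply connected lattices. We also allow factors $G(1,1,n)=\fS_n$ acting on $\ZZ_\ell^n$, for any $n$.

\begin{lem}\label{lem:basis}
There are a basis of $L$, and a Young subgroup $P_0$ of the symmetric group of this basis, such that $P_0$ is a parabolic subgroup of $W$ of index prime to $\ell$.
\end{lem}

\begin{proof}
We treat each factor separately. In case (a) take $P_0=1$. For $G(e,r,n)$ take the standard basis and $P_0=\fS_n$. In case (b) take the basis $e_i-e_n$ of the root lattice, and $P_0=\fS_{n-1}$.

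In case (d), the Dynkin diagram has a subdiagram $A_{\ell-1}$ that extends to a subdiagram $A_\ell$ of the extended diagram. The root lattice of $A_\ell$ has discriminant $\ell+1$, so it is an orthogonal summand of $L$. The parabolic subgroup $P_0=\fS_\ell$ permutes a basis of this summand, as in case (b), and fixes the orthogonal complement. Finally $|W|_\ell=\ell$.
\end{proof}

Every $\ell$-element of $W$ is conjugate into $P_0$. So the $\ell$-parabolic subgroups are the conjugates of those Young subgroups $P\leq P_0$ whose orbits $O_1,\dots,O_m$ on the basis have $\ell$-power lengths $\ell^{\gamma_i}$. The orbit sums $c_i$ form a basis of $L^P$, and $u(P)=am+\sum_i\gamma_i$.

\begin{defin}\label{def:cusp}
A character $\mu$ of $Z_P=L^P/\ell^aL^P$ is \emph{cuspidal} if $\mu(\ell^{a-1}c_i)\neq1$ whenever $\gamma_i>0$. We put
\[\bc(W,L):=\sum_{(P,\mu)}x^{u(P)}\,\bk(W(P,\mu)),\]
where the sum runs over the $W$-classes of cuspidal pairs.
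\end{defin}

The condition does not depend on the basis. Indeed, if $P_i$ is the $i$-th factor of $P$, then $c_i$ spans the intersection of the images of $L^P$ and $[L,P_i]$ in $L/\ell L$. The polynomials $\bc(W,L)$ and $\bk(W,L)$ are both multiplicative in direct products.

\begin{prop}\label{prop:global}
We have $\bk(W,L)=\bc(W,L)$.
\end{prop}

\begin{proof}
Consider the pairs $(P,y)$ where $P$ is $\ell$-parabolic and $y$ is a regular $P$-orbit on $\breve T$, such that for $s\in y$ there is an $\ell$-element $w\in P$ with $V^w=V^P$ and $q_0ws=s$. For $P\leq P_0$, this says that the coordinates of $s$ indexed by $O_i$ run once through an orbit of $\langle q_0\rangle$, for each $i$.

Every stable $W$-orbit contains such a $y$. To see this, let $Ws$ be stable. Among the $\ell$-elements $w\in W$ with $q_0ws=s$, choose one whose fixed space has the largest dimension, and conjugate so that $w\in P_0$. Along a cycle of $w$, the coordinates of $s$ repeat an orbit of $\langle q_0\rangle$. If they did so more than once, we could break the cycle into shorter ones and enlarge the fixed space. So $P:=C_W(V^w)$ and $y:=Ps$ are as required.

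Next take any such pair, with $s$ and $w$ as above. If $g\in W(s)w$ fixes $V^P$ pointwise, then $g\in P$, and so $gw^{-1}\in P\cap W(s)=1$. By (R1), $V^P$ is therefore a maximal fixed space for $W(s)w$. Such spaces are $W(s)$-conjugate, so the orbit $Ws$ determines $(P,y)$ up to conjugacy. Moreover
\[W_s=N_{W(s)}(P)\simeq N_W(P)_y/P.\]
The product of $1-\lambda$ over the eigenvalues $\lambda\neq1$ of an $\ell^\gamma$-cycle is $\ell^\gamma$. Hence (R3) gives $u(s)=u(P)$.

We now describe the possible $y$ for a fixed $P\leq P_0$. The fixed points of $q_0$ on $\QQ_\ell/\ZZ_\ell$ are the elements of order dividing $\ell^a$. For $\gamma>0$, an orbit of length $\ell^\gamma$ consists of elements of order $\ell^{a+\gamma}$, and is a coset of the subgroup of order $\ell^\gamma$. As $\ell$ is odd, the sum of its elements is $\ell^\gamma$ times any one of them. So summation is a bijection from these orbits to the elements of order $\ell^a$.

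Summing the coordinates over each $O_i$ is the natural map $\breve T\to(L/[L,P])\otimes\QQ_\ell/\ZZ_\ell$. The $\ell^a$-torsion of the target is the character group of $(L^*)^P/\ell^a(L^*)^P$, where $L^*$ is the dual lattice. We obtain an $N_W(P)$-equivariant bijection between the orbits $y$ and the cuspidal characters for $(W,L^*)$. Thus $\bk(W,L)=\bc(W,L^*)$.

Finally, we check $\bc(W,L^*)=\bc(W,L)$ on each factor. In cases (b) and (d), $L\simeq L^*$ by the invariant form. The group $G(e,r,n)$ is stable under inverse transposition. In case (a) only $P=1$ occurs. There $T=L/\ell^aL$ and $\Irr(T)$ are isomorphic $W$-sets, because $|C_T(Y)|=|T:[T,Y]|$ for all $Y\leq W$.
\end{proof}

\section{Towards Theorem \ref{thm:A} and Theorem \ref{thm:C}}\label{sec:local}

It remains to show that $\bm(\cF)=\bc(W,L)$ for each simple factor.

\subsection{General linear groups and generalised Grassmannians}

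Let $W=G(e,r,n)$ act on $L=\ZZ_\ell^n$, and keep the notation of Theorem \ref{thm:BM}(iv). We also allow $e=r=1$ with $n$ arbitrary, in which case $\cF=\wt\cF$ and $\delta=1$. Let $Z$ be the Sylow $\ell$-subgroup of $\FF_{p^e}^\times$. It has order $\ell^a$, and the Galois group of $\FF_{p^e}/\FF_p$ acts on it as $\Gamma$.

For $\gamma\geq0$, let $\cV_\gamma$ be the space of functions $\FF_\ell^\gamma\to\FF_{p^e}$, regarded as an $\FF_p$-space. Let $R_\gamma\leq\GL(\cV_\gamma)$ be generated by $Z$, the translations, and the multiplications by characters of $\FF_\ell^\gamma$. Thus $R_0=Z$, and for $\gamma\geq1$ the group $R_\gamma$ is as in Lemma \ref{lem:W}(ii).

The module $\cV_\gamma$ is irreducible, with endomorphism field $\FF_{p^e}$, and it is determined by the $\Gamma$-orbit of its central character. So $\GL(\cV_\gamma)$ induces on $R_\gamma$ exactly the automorphisms that act on $Z$ through $\Gamma$. The same automorphisms are induced by
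\[\wt K_\gamma:=R_\gamma\rtimes\big(\Sp_{2\gamma}(\ell)\rtimes\Gamma\big).\]
Put $K_\gamma:=R_\gamma\rtimes\Sp_{2\gamma}(\ell)$.

Every character in $\Irr(R_\gamma)$ extends to its stabiliser in $\wt K_\gamma$. For linear characters this holds because the extension splits. A non-linear character has stabiliser $K_\gamma$, and extends by the Weil representation \cite{Ger77}.

For $\bn=(n_\gamma)_{\gamma\geq0}$ with $\sum_\gamma n_\gamma\ell^\gamma=n$, form the groups $R_\bn$, $K_\bn$, $\Sigma_\bn$ and $\wt G_\bn$ as in Proposition \ref{prop:wreath}. Let $\delta_\bn:\wt G_\bn\to\Gamma$ be the product of the $\Gamma$-components. The group $R_\bn\rtimes\Sigma_\bn$ acts on $\cV:=\bigoplus_\gamma\cV_\gamma^{n_\gamma}\simeq\FF_p^{en}$.

\begin{lem}\label{lem:GL}
Consider the subgroups $Q=R_\bn\rtimes A$ of $\GL(\cV)$, where $A$ is an $\ell$-subgroup of $\Sigma_\bn$.
\begin{enumerate}
\item They are centric, and every $\wt\cF$-centric radical subgroup is conjugate to one of them.
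\item Two of them are conjugate if and only if they have the same $\bn$ and the groups $A$ are conjugate in $\Sigma_\bn$. Moreover $\Out_{\wt\cF}(Q)=N_{\wt G_\bn}(Q)/Q$ as subgroups of $\Out(Q)$.
\item On $\Out_{\wt\cF}(Q)$ the map $\delta$ agrees with $\delta_\bn$, and is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The centraliser of $R_\bn$ is a product of copies of $\FF_{p^e}^\times$, with Sylow subgroup $Z(R_\bn)$. So $Q$ is centric.

A centric radical subgroup $Q$ is a radical subgroup of $\GL(\cV)$. By \cite[Section 4]{AF90}, it is a direct product of the trivial group on its fixed space $\cV^Q$ and of basic subgroups. A basic subgroup is a wreath product of a group $R_{m,\alpha,\gamma}$ with an $\ell$-group of permutations. The centraliser of $Q$ is the product of $\GL(\cV^Q)$ with one group $\GL_m(p^{e\ell^\alpha})$ for each basic factor. Centricity forces $m=1$ and $\dim\cV^Q<e$, whence $\cV^Q=0$.

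The outer automiser of $R_{1,\alpha,\gamma}$ has a central subgroup of order $\ell^\alpha$, induced by field automorphisms. By the description of normalisers in \cite[Section 4]{AF90}, it gives a normal $\ell$-subgroup of $\Out_{\wt\cF}(Q)$. Hence $\alpha=0$, and $R_{1,0,\gamma}$ is conjugate to $R_\gamma$.

(ii) We show that $Q$ determines the summands $\cV_\gamma$ of $\cV$. The irreducible $Q$-submodules are the sums of these summands over the orbits of $A$. Let $\mathcal U$ be one of them, with summands of dimension $b=e\ell^\gamma$, and let $g\neq1$ lie in the group induced by $Q$ on $\mathcal U$.

If $g$ lies in a single factor $R_\gamma$, then $\dim[\mathcal U,g]$ is $b$ or $b(1-1/\ell)$. The second value occurs precisely when $\gamma>0$ and $g$ is non-central of order $\ell$. If $g$ fixes every summand and is non-trivial on at least two, the dimension is at least $2b(1-1/\ell)>b$. If $g$ moves a summand, it is at least $(\ell-1)b>b$. So the least such dimension determines $\gamma$, and the summands are the spaces $[\mathcal U,g]$ of dimension $b$. The factors of $R_\bn$ are then determined too, as the subgroups of $Q$ acting trivially on all summands but one.

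Consequently, an element conjugating one of our groups to another preserves $\bn$ and lies in $\prod_\gamma N_{\GL(\cV_\gamma)}(R_\gamma)\wr\fS_{n_\gamma}$. This gives the conjugacy criterion. In this group, as in $\wt G_\bn$, the normaliser of $Q$ is generated by $R_\bn$, by $N_{\Sigma_\bn}(A)$, and by the tuples that are constant on the orbits of $A$. So both normalisers induce the same automorphisms of $Q$. Finally $C_{\wt G_\bn}(Q)\leq C_{\wt G_\bn}(R_\bn)\leq R_\bn$.

(iii) Since $\delta$ is compatible with restriction, it suffices to compare the two maps for $Q=R_\bn$. The group $\Out_{\wt\cF}(R_\bn)$ is generated by $\ell$-elements, on which both maps are trivial, together with $\Sigma_\bn$ and the Galois automorphisms of the individual summands. The latter elements normalise the centric subgroups $R_\bn T$ and $T$, where $T\simeq Z^n$ is the diagonal $\ell$-torus. So $\delta$ may be evaluated on $T$.

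Permutation matrices give $1$. The Galois automorphism $\eta\in\Gamma$ of a summand $\cV_\gamma$ gives $\eta^{\ell^\gamma}$, which equals $\eta$ because $\ell\equiv1\pmod e$. This proves that $\delta=\delta_\bn$. For general $A$, applying $\eta$ to all summands in one $A$-orbit normalises $Q$ and again gives $\eta$. Hence $\delta$ is surjective.
\end{proof}

\begin{prop}\label{prop:grass}
For $W=G(e,r,n)$ as above, we have $\bm(\cF)=\bc(W,L)$.
\end{prop}

\begin{proof}
Put $G_\bn:=\delta_\bn^{-1}(\Gamma^r)$. For a centric subgroup $Q$, the group $\Out_\cF(Q)$ is normal of $\ell'$-index in $\Out_{\wt\cF}(Q)$. So $\cF$ and $\wt\cF$ have the same centric radical subgroups. By Lemma \ref{lem:GL}(iii), the $\wt\cF$-class of $Q=R_\bn\rtimes A$ is a single $\cF$-class, its $\wt G_\bn$-class is a single $G_\bn$-class, and $\Out_\cF(Q)=N_{G_\bn}(Q)/Q$. Proposition \ref{prop:wreath} therefore yields
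\[\bm(\cF)=\sum_\bn\bm_{K_\bn}^{R_\bn}(G_\bn)=\sum_\bn\bm\Big(G_\bn/K_\bn,\prod_\gamma\cW_\gamma^{n_\gamma}\Big).\]
Here $\cW_0=\Irr(Z)$, in degree $a$. For $\gamma\geq1$, Lemma \ref{lem:W}(ii) shows that $\cW_\gamma$ is the set of faithful characters of $Z$, in degree $a+\gamma$.

The Young subgroups $P_\bn:=\prod_\gamma\fS_{\ell^\gamma}^{n_\gamma}$ represent the classes of $\ell$-parabolic subgroups of $W$. The normaliser of $P_\bn$ in $G(e,1,n)$ is $\prod_\gamma(\Gamma\times\fS_{\ell^\gamma})\wr\fS_{n_\gamma}$. Using $\eta^{\ell^\gamma}=\eta$ once more, we obtain $N_W(P_\bn)/P_\bn=G_\bn/K_\bn$. Under this identification, $\prod_\gamma\cW_\gamma^{n_\gamma}$ is the set of cuspidal characters of $Z_{P_\bn}$, placed in degree $u(P_\bn)$. Hence
\[\bm(\cF)=\sum_{(P,\mu)}x^{u(P)}\,\bm(W(P,\mu)).\]

The group $\Gamma$ acts freely on the non-trivial characters of $Z$, and the trivial character occurs only in $\cW_0$. So the stabiliser of $\mu$ in $\prod_\gamma\Gamma\wr\fS_{n_\gamma}$ is conjugate to $(\Gamma\wr\fS_{m_0})\times\prod_j\fS_{m_j}$, where the factors $\fS_{m_j}$ consist of permutation matrices. It follows that
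\[W(P,\mu)\simeq G(e,r,m_0)\times\prod_j\fS_{m_j}.\]
For this group $\bm=\bk$, by Theorem \ref{thm:imprim}, Proposition \ref{prop:sym} and Lemma \ref{lem:coprime}.
\end{proof}

\subsection{Exceptional types}

\begin{prop}\label{prop:exc}
In case {\rm(d)} of Lemma \ref{lem:list}, we have $\bm(\cF)=\bc(W,L)$.
\end{prop}

\begin{proof}
Let $\bG^F$ be the group in Theorem \ref{thm:BM}(iii), of rank $n$, with split maximal torus $\bT$. Then $T=L/\ell^aL$ is the Sylow $\ell$-subgroup of $\bT^F$. Up to conjugacy the $\ell$-parabolic subgroups are $1$ and $P:=P_0=\fS_\ell$.

Let $\bL\geq\bT$ be the split Levi subgroup with Weyl group $P$. It contains a Sylow subgroup $S=T\rtimes C_\ell$ of $\bG^F$, and $Z(S)=Z_P=Z(\bL)^F_\ell$. By \cite[Propositions 13.16 and 13.19]{CE04} we have $\bL=C^\circ_\bG(Z_P)$ and $\bL^F=C_{\bG^F}(Z_P)$, and likewise for $\bT$ and $T$.

The subsystem $A_\ell$ from Lemma \ref{lem:basis} gives an isogeny $\GL_\ell\times\GL_1^{n-\ell}\to\bL$ over $\FF_p$, of degree prime to $\ell$. The group $\bL^F$ is generated by $Z(\bL)^F$ and the image of $\GL_\ell(p)$. So it has the same fusion system as $\GL_\ell(p)\times Z^{n-\ell}$. By Lemma \ref{lem:GL}, every centric radical subgroup of this system is conjugate to $T$, $S$ or $R:=R_1\times Z^{n-\ell}$.

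We claim that the same holds in $\cF$. Let $Q\neq T$ be centric and radical. Then $Q$ contains $Z_P$ and an element $g\in S\setminus T$, and $C_T(g)=Z_P$.

Suppose that $Q$ is abelian, so that $Q=Z_P\langle g\rangle$. The component of $g$ in $\GL_\ell(p)$ has characteristic polynomial $t^\ell-c$, so $\bT':=C^\circ_\bG(Q)$ is a maximal torus of $\bL$. As $Q$ is centric, it is the Sylow subgroup of $\bT'^F$. As $|Q|<|T|$, the torus is not split. Hence the polynomial is irreducible, and $\bT'$ has type $w$ for an $\ell$-cycle $w\in P$. Now $\Out_\cF(Q)$ is a quotient of $C_W(w)$ in which $w$ generates a normal subgroup of order $\ell$, a contradiction.

So $Q$ is non-abelian. Then $Z(Q)=Z_P$, and $N_{\bG^F}(Q)$ normalises $\bL$. Thus $Q$ is centric and radical in the fusion system of $\bL^F$, which proves the claim.

As $\ell\geq5$, $T$ is the only abelian subgroup of index $\ell$ in $S$. Also $N_\bG(\bT)^F/O_{\ell'}(\bT^F)\simeq T\rtimes W$, because the Tits group meets $\bT$ in a $2$-group. So $T$ and $S$ together contribute $\bm_T^T(T\rtimes W)$ to $\bm(\cF)$. By Proposition \ref{prop:cancel} and Lemma \ref{lem:cyclic}, this equals
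\[\bm(W,\Irr(T))=\bk(W,\Irr(T)),\]
which is the part of $\bc(W,L)$ coming from the trivial $\ell$-parabolic subgroup.

The group $R$ is $\cF$-centric. By the Frattini argument, $\wt H:=\Out_\cF(R)$ has a normal subgroup $H=\SL_2(\ell)$ whose quotient is the $\ell'$-group $N_W(P)/P$, acting naturally on $Z(R)=Z_P$. In particular $\St_{\wt H}=\St_H$.

In the proof of Lemma \ref{lem:W}(ii), the only characters of defect zero that occur are the Steinberg character of $H$ and the character of the trivial group. The former extends to $\wt H$, as the permutation character on the Sylow $\ell$-subgroups minus the trivial character. By Gallagher's theorem we get
\[\bw(\wt H,\Irr(R))=\bk\big(N_W(P)/P,\cW(H,\Irr(R))\big).\]
Since $[R,R]=\langle\ell^{a-1}c_1\rangle$, Lemma \ref{lem:W}(ii) identifies $\cW(H,\Irr(R))$ with the set of cuspidal characters of $Z_P$, in degree $a(n-\ell+1)+1=u(P)$. So $R$ contributes the remaining part of $\bc(W,L)$.
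\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We must show that $\bm(\cF)=\bc(W,L)$. Both sides are multiplicative, so by Theorem \ref{thm:BM}(i) we may assume that $W$ is one of the groups in Lemma \ref{lem:list}. Cases (c) and (d) are Propositions \ref{prop:grass} and \ref{prop:exc}. In case (a) the only centric subgroup is $T$, and both sides equal $\bk(W,\Irr(T))$.

In case (b), $\cF$ is the fusion system of $\SL_n(p)$ with $\ell\nmid n$. The irreducible constituents of an $\ell$-subgroup of $\GL_n(p)$ have $\ell$-power dimension. So the determinants of the elements centralising it include all $\ell'$-elements of $\FF_p^\times$. It follows that the fusion system of $\GL_n(p)$ is the product of $\cF$ with that of the cyclic group $Z$. Likewise $\ZZ_\ell^n=L\oplus\ZZ_\ell$. Proposition \ref{prop:grass} with $e=1$ now gives
\[\ell^ax^a\,\bm(\cF)=\bc(\fS_n,\ZZ_\ell^n)=\ell^ax^a\,\bc(\fS_n,L).\qedhere\]
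\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:BM}(i), $\cF$ is the untwisted fusion system attached to $(W',L')$ and $a$. The factors of $W'$ are listed in Lemma \ref{lem:list}. Applying in turn Theorem \ref{thm:C}, Proposition \ref{prop:global} and Proposition \ref{prop:twist}, we obtain
\[\bm(\cF)=\bc(W',L')=\bk(W',L')=\bk(W\varphi,L).\]
Comparing the coefficients of $x^d$ gives the first assertion. The second then follows from \eqref{eq:block}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
Under these hypotheses, the fusion system of $\bG^F$ and the defects of the characters in its principal block agree with those of the associated rational spets. Thus \cite[Conjecture 1]{KMS} implies Robinson's conjecture for this block, as shown in \cite[Sections 1 and 6]{KMS}. The result follows from Theorem \ref{thm:A}.
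\end{proof}

\end{document}
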